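\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of Multiplicative Chaos Limits for the Gaussian Orthogonal and Symplectic Ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kivimae proved that small powers of the absolute characteristic polynomials of the Gaussian Orthogonal and Symplectic Ensembles, divided by their means, converge to Gaussian multiplicative chaos. We give a short proof, for the same range of powers, which also covers the Orthogonal Ensemble in odd dimensions. Like the original proof, ours starts from the known result for the Gaussian Unitary Ensemble. The passage to the other two ensembles uses an exact identity in law between characteristic polynomials and the equidistribution of irrational rotations.
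\end{abstract}

\section{Introduction}

For $\beta=1,2,4$, the eigenvalues of the Gaussian Orthogonal, Unitary and Symplectic Ensembles (GOE, GUE and GSE) have joint density proportional to
\begin{equation}\label{eq:ensemble}
\prod_{i<j}|\lambda_i-\lambda_j|^\beta\prod_{i=1}^N e^{-\beta N\lambda_i^2}.
\end{equation}
We write $D_{N,\beta}(x)=\prod_{i=1}^N(x-\lambda_i)$ for the characteristic polynomial.

The fluctuations of $\log|D_{N,2}|$ on $(-1,1)$ were identified by Fyodorov, Khoruzhenko and Simm \cite{FKS}. Their limit is the generalized Gaussian field $X$ with covariance $-\frac12\log|2(x-y)|$. Kahane's theory \cite{Kahane} attaches to this field the Gaussian multiplicative chaos (GMC) measures, formally given by
\[
\mu_\gamma(dx)=e^{\gamma X(x)-\frac{\gamma^2}{2}\E X(x)^2}dx.
\]
Berestycki, Webb and Wong \cite{BWW} proved that $|D_{N,2}(x)|^p\,dx/\E|D_{N,2}(x)|^p$ converges in law to $\mu_p$ for $0<p<\sqrt2$. Our purpose is to give a short proof of the corresponding statement for $\beta=1,4$.

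\begin{theorem}\label{thm:GMC}
As $N\to\infty$,
\begin{align*}
\frac{|D_{N,1}(x)|^\alpha}{\E|D_{N,1}(x)|^\alpha}\,dx&\Rightarrow\mu_{\sqrt2\alpha}(dx)&&\text{for }0<\alpha<1/\sqrt2,\\
\frac{|D_{N,4}(x)|^\alpha}{\E|D_{N,4}(x)|^\alpha}\,dx&\Rightarrow\mu_{\alpha/\sqrt2}(dx)&&\text{for }0<\alpha<\sqrt2.
\end{align*}
Both limits hold in law, for the weak topology on finite measures on $(-1,1)$.
\end{theorem}

This is the main theorem of Kivimae \cite[Theorem 1.1]{Kiv}, where $N$ is required to be even for $\beta=1$. Results of the same kind hold for Haar unitary matrices \cite{Webb,NSW}, for circular $\beta$-ensembles \cite{LN}, and for regularized characteristic polynomials of $\beta$-ensembles on the line \cite{BLZ}. For the polynomials $D_{N,1}$ and $D_{N,4}$ themselves, the proof in \cite{Kiv} is the only earlier one we know. It reduces the problem to \cite{BWW} by an asymptotic relation among fractional moments of the three ensembles. That relation rests on Pfaffian formulas, Riemann--Hilbert asymptotics for orthogonal polynomials with fixed and merging singularities, and estimates for oscillatory integrals of Airy and Bessel functions.

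We neither use nor reprove the moment relation. We work instead with an identity in law that holds for each $N$. Take independent random variables $a_k\in\R$ and $b_k,c_k>0$, $k\ge1$, with
\[
a_k\sim\mathcal N(0,2/\beta),\qquad \beta b_k^2\sim\chi^2_{\beta k},\qquad \tfrac\beta2c_k^2\sim\chi^2_{\beta k/2}.
\]
Let $J_N$ be the symmetric tridiagonal matrix with diagonal $a_1,\dots,a_N$ and off-diagonal $b_1,\dots,b_{N-1}$. By Dumitriu and Edelman \cite{DE}, the eigenvalues of $J_N/(2\sqrt N)$ have the law \eqref{eq:ensemble}. Set $P_{0,\beta}=1$ and
\[
P_{N,\beta}(t)=\det(t-J_N),\qquad W_{N,\beta}(t)=P_{N,\beta}(t)^2-c_N^2P_{N-1,\beta}(t)^2.
\]

\begin{theorem}\label{thm:identity}
Let $P'_{N,1}$ be an independent copy of $P_{N,1}$. For every $N\ge1$, as random polynomials in $t$,
\[
W_{N,2}(t)\overset{d}{=}P_{N,1}(t)P'_{N,1}(t),\qquad W_{N,4}(t)\overset{d}{=}2^{-N}P_{2N,1}(\sqrt2\,t).
\]
\end{theorem}

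\begin{remark}
Theorem \ref{thm:identity} is a variant of the superposition and decimation relations of Forrester and Rains \cite{FR01,FR05}. We prove it with their tools: Gunson's identity \cite{Gunson} and the Dixon--Anderson change of variables for a rank-one perturbation.
\end{remark}

\subsection{Construction of GMC and known results}\label{sec:known}

Let $Z=(Z_k)_{k\ge1}$ be independent standard Gaussians, and let $T_k(\cos\theta)=\cos k\theta$ be the Chebyshev polynomials. Put
\[
X_M(x)=\sum_{k=1}^M\frac{Z_k}{\sqrt k}T_k(x),\qquad \mu_{M,\gamma}(dx)=e^{\gamma X_M(x)-\frac{\gamma^2}2\E X_M(x)^2}dx.
\]
We write $\mu(\varphi)=\int\varphi\,d\mu$. For $0<\gamma<\sqrt2$ and bounded continuous $\varphi$, the martingale $\mu_{M,\gamma}(\varphi)$ converges in $L^2$ to $\mu_\gamma(\varphi)$; see \cite[Lemma 2.5]{BWW} and its proof. This defines $\mu_\gamma=\mu_\gamma[Z]$, and $\E\mu_\gamma(dx)=dx$. If $Z'$ is an independent copy of $Z$, then
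\begin{equation}\label{eq:cond}
\E\Big[\mu_\gamma\big[(Z+Z')/\sqrt2\big](\varphi)\,\Big|\,Z\Big]=\mu_{\gamma/\sqrt2}[Z](\varphi).
\end{equation}
Indeed, this is a Gaussian integral for finite $M$, and it passes to the limit.

Apart from the tridiagonal model, we quote three results on random matrices. All three are also inputs to \cite{Kiv}. Define
\[
S_{N,k}=\sum_iT_k(\lambda_i)-\E\sum_iT_k(\lambda_i),\qquad Y_{N,k}=-\sqrt{2\beta/k}\;S_{N,k}.
\]
Define $\tilde Y_{N,k}$ in the same way, with $T_k$ replaced by a smooth compactly supported function that equals $T_k$ near $[-1,1]$.

\begin{itemize}
\item[(A)] (Johansson \cite{Joh}; see also \cite{DE06}.) For $\beta=1,2,4$, the sequence $(Y_{N,k})_k$ converges to $Z$ in finite-dimensional distributions. For $\beta=2$ so does $(\tilde Y_{N,k})_k$, with convergence of the joint Laplace transforms.

\item[(B)] (Krasovsky \cite{Kra}; see also \cite[Proposition 2.10]{BWW}.) For $p>0$ there is $C_p>0$ such that, locally uniformly on $(-1,1)$,
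\[
\E|D_{N,2}(x)|^p=(C_p+o(1))\,N^{p^2/4}(1-x^2)^{p^2/8}e^{pN(x^2-1/2-\log2)}.
\]

\item[(C)] (\cite[Proposition 2.9]{BWW}.) Let $\beta=2$, $0<p<\sqrt2$ and $X_{N,M}=\sum_{k\le M}k^{-1/2}\tilde Y_{N,k}T_k$. For each continuous $\varphi$ with compact support in $(-1,1)$,
\[
\lim_{M\to\infty}\limsup_{N\to\infty}\E\bigg|\int\varphi(x)\bigg(\frac{|D_{N,2}(x)|^p}{\E|D_{N,2}(x)|^p}-\frac{e^{pX_{N,M}(x)}}{\E e^{pX_{N,M}(x)}}\bigg)dx\bigg|^2=0.
\]
\end{itemize}

\subsection{Outline of the proof of Theorem \ref{thm:GMC}}

Let $x=\cos\theta$ and $p=2\alpha$. In suitable polar coordinates $(R,\omega)$ for the pair $(P_N,P_{N-1})$ at the point $2\sqrt Nx$, the step from $N$ to $N+1$ is asymptotically the rotation $\omega\mapsto\omega+\theta$. This step barely changes the linear statistics $Y_{N,k}$. So if a density $R^pf(\omega)$ converges to the GMC determined by these statistics, then so does each $R^pf(\omega+j\theta)$. Suppose that $f$ is $\pi$-periodic and none of its Fourier coefficients vanishes. Then for almost every $\theta$ these translates span a dense subspace of the continuous $\pi$-periodic functions, and convergence for $f$ implies convergence for all of them.

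We apply this principle twice, in the chain
\[
|P_{N,2}|^{2\alpha}\ \longrightarrow\ |W_{N,2}|^\alpha\ \longrightarrow\ |P_{N,1}|^\alpha\ \longrightarrow\ |W_{N,4}|^\alpha\ \longrightarrow\ |P_{N,4}|^{2\alpha}.
\]
It gives the first and last arrows, and Theorem \ref{thm:identity} gives the other two. For the three middle terms we also keep track of the sign of the polynomial, because the absolute value alone would supply only half of the Fourier modes needed at the end.

In the second arrow we remove the independent factor $P'_{N,1}$ by a conditional expectation. This device comes from \cite{Kiv}, where it is applied to an independent GOE and GSE. The coordinates $(R,\omega)$ are Pr\"ufer variables, as in \cite{LP}. Fourier expansion in the Pr\"ufer phase was used for circular ensembles by Lambert and Najnudel \cite{LN}, who bound the nonzero modes by a second moment calculation. Here we recover those modes from the known convergence, in the manner of Wiener's Tauberian theorem.

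\subsection{Structure of the paper}

Section \ref{sec:prelim} proves Theorem \ref{thm:identity} and states the principle above as Proposition \ref{prop:average}. Section \ref{sec:GMC} deduces Theorem \ref{thm:GMC}, and Section \ref{sec:average} proves Proposition \ref{prop:average}. We drop the index $\beta$ when it is fixed.

\section{Preliminary Results}\label{sec:prelim}

Let $e$ be the last coordinate vector of $\R^N$ and put $J_N^\pm=J_N\pm c_Nee^T$. Since $\det(t-J_N^\pm)=P_N(t)\mp c_NP_{N-1}(t)$, we have
\begin{equation}\label{eq:W}
W_N(t)=\det(t-J_N^-)\det(t-J_N^+).
\end{equation}
We write $\Delta(y)=\prod_{i<j}|y_i-y_j|$.

\begin{proof}[Proof of Theorem \ref{thm:identity}]
The law of $J_N$ is proportional to $e^{-\frac\beta4\Tr J^2}m(dJ)$, where $m(dJ)=\prod_kb_k^{\beta k-1}\,da\,db$. Let $s_1<\dots<s_N$ be the eigenvalues of $J$, and let $q_i$ be the squared last coordinate of the $i$-th unit eigenvector. By \cite{DE}, the image of $m$ under $J\mapsto(s,q)$ is proportional to
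\[
\Delta(s)^\beta\prod_iq_i^{\beta/2-1}\,ds\,dq,
\]
where $dq$ is Lebesgue measure on the simplex.

The density of $c=c_N$ is proportional to $c^{\beta N/2-1}e^{-\beta c^2/4}$. The measure $m$ is invariant under shifts of $a_N$, and $\Tr(J_N^-)^2+\Tr(J_N^+)^2=2\Tr J_N^2+2c^2$. Now let $(s,q)$ be the spectral data of $J_N^-$, let $t_1<\dots<t_N$ be the eigenvalues of $J_N^+$, and set $u_i=2cq_i$. Since $du$ is proportional to $c^{N-1}dc\,dq$, the law of $(s,u)$ is proportional to
\begin{equation}\label{eq:su}
e^{-\frac\beta8\sum_i(s_i^2+t_i^2)}\Delta(s)^\beta\prod_iu_i^{\beta/2-1}\,ds\,du.
\end{equation}

As $J_N^+=J_N^-+2cee^T$, we have
\[
\prod_j\frac{z-t_j}{z-s_j}=1-\sum_i\frac{u_i}{z-s_i},\qquad\text{so}\qquad u_i=-\frac{\prod_j(s_i-t_j)}{\prod_{j\ne i}(s_i-s_j)}.
\]
For fixed $s$, this is a bijection between $u\in(0,\infty)^N$ and the vectors $t$ with $s_1<t_1<\dots<s_N<t_N$. We have $\partial u_i/\partial t_j=u_i/(t_j-s_i)$, so Cauchy's determinant formula gives
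\[
\prod_iu_i=\frac{\prod_{i,j}|s_i-t_j|}{\Delta(s)^2},\qquad \Big|\det\frac{\partial u}{\partial t}\Big|=\frac{\Delta(t)}{\Delta(s)}.
\]
By \eqref{eq:W} and \eqref{eq:su}, the interlacing zeros $(s,t)$ of $W_N$ therefore have density proportional to
\begin{equation}\label{eq:st}
e^{-\frac\beta8\sum_i(s_i^2+t_i^2)}\Delta(s)\Delta(t)\prod_{i,j}|s_i-t_j|^{\beta/2-1}.
\end{equation}

Put $y=(s_1,t_1,\dots,s_N,t_N)$. For $\beta=4$, \eqref{eq:st} equals $e^{-\frac12\sum y_i^2}\Delta(y)$. Hence $\sqrt2y$ is distributed as the zeros of $P_{2N,1}$, which is the second claim.

The ordered zeros of $P_{N,1}P'_{N,1}$ have density proportional to $e^{-\frac14\sum y_i^2}\sum_{|I|=N}\Delta(y_I)\Delta(y_{I^c})$. This matches \eqref{eq:st} for $\beta=2$ by Gunson's identity
\[
\sum_{I\subset\{1,\dots,2N\},\,|I|=N}\Delta(y_I)\Delta(y_{I^c})=2^N\Delta(s)\Delta(t).
\]
To check the identity, consider the $2N\times2N$ determinant whose $i$-th row consists of $(y_i^k)_{0\le k<N}$ followed by $((-1)^iy_i^k)_{0\le k<N}$. Up to sign, Laplace expansion in the first $N$ columns gives the left side. Adding and subtracting corresponding columns gives the right side.
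\end{proof}

\subsection{Linear statistics and couplings}

Let $S^\pm_{N,k}$ be the centered trace of $T_k(J_N^\pm/(2\sqrt N))$. Recall that $S_{N,k}$ is the centered trace of $T_k(J_N/(2\sqrt N))$.

\begin{lem}\label{lem:stable}
For each $k$, the differences $S_{N+1,k}-S_{N,k}$ and $S^\pm_{N,k}-S_{N,k}$ tend to zero in probability.
\end{lem}

\begin{proof}
By linearity we may replace $T_k$ by $x^k$. Let $J$ be $J_{N+1}$ or $J_N^\pm$. For $N>k$, expanding traces over closed paths shows that $(2\sqrt N)^{-k}(\Tr J^k-\Tr J_N^k)$ is a fixed polynomial in
\[
a_{N+1-j}/\sqrt N,\qquad b_{N-j}/\sqrt N,\qquad c_N/\sqrt N\qquad(0\le j\le k).
\]
These variables converge to constants in every $L^r$, $r<\infty$, so the variance of the polynomial tends to zero. For $J=J_{N+1}$ we must also replace $\sqrt N$ by $\sqrt{N+1}$. This multiplies the centered trace, which is tight by (A), by $1+O(1/N)$.
\end{proof}

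In order to add limits together, we realize them in $L^1$. Let $N$ run through an infinite set of positive integers. A \emph{$\beta$-coupling} is a probability space carrying a standard Gaussian sequence $Z$ and, for each $N$, a copy of the whole family $(a_k,b_k,c_k)_{k\ge1}$, such that
\[
Y_{N,k}\to Z_k\quad\text{in probability, for each }k.
\]
Here quantities with index $N$ are computed from the $N$-th copy. No independence between the copies is assumed.

If only some function of the $N$-th copy is given, with the correct law, we can enlarge the space to carry the rest of that copy by sampling from its conditional law. With this remark, (A) and Skorokhod's representation theorem show that $\beta$-couplings exist along the set of all positive integers.

Let $U=(-1,1)\setminus\{0\}$. Given a coupling, random functions $\rho_N$ on $U$ and a continuous function $h$ on $U$, we write $\rho_N\to h\mu_\gamma$ if for every $\varphi\in C_c(U)$,
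\begin{equation}\label{eq:conv}
\int|\varphi|\,|\E\rho_N-h|\,dx\to0\qquad\text{and}\qquad\E\Big|\int\varphi\rho_N\,dx-\mu_\gamma[Z](\varphi h)\Big|\to0.
\end{equation}
This relation is linear, and both sides may be multiplied by a continuous function on $U$. It is unaffected by adding to $\rho_N$ a term whose absolute mean tends to zero locally uniformly.

\begin{lem}\label{lem:normalize}
Suppose that $\rho_N\ge0$, $0<\E\rho_N<\infty$, and $\rho_N\to h\mu_\gamma$ with $h>0$. Then $\nu_N(dx)=\rho_N(x)\,dx/\E\rho_N(x)$ converges in law to $\mu_\gamma$ for the weak topology on $(-1,1)$.
\end{lem}

\begin{proof}
Dividing by $h$, we may assume $h=1$. Since $\E|\rho_N-\rho_N/\E\rho_N|=|\E\rho_N-1|$, \eqref{eq:conv} gives $\nu_N(\varphi)\to\mu_\gamma(\varphi)$ in $L^1$ for $\varphi\in C_c(U)$. Both measures have mean $dx$, and $C_c(U)$ is dense in $L^1(-1,1)$. So the convergence extends to all bounded continuous $\varphi$, which proves the claim.
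\end{proof}

\subsection{The recurrence as a rotation}

Put $r_N=\sqrt{N/(N+1)}$ and define
\[
\psi_N(x)=\frac{e^{-Nx^2}P_N(2\sqrt Nx)}{\sqrt{N!}},\qquad
\Psi_N(x)=\frac{e^{-2Nx^2}W_N(2\sqrt Nx)}{N!},\qquad
v_N(x)=\begin{pmatrix}\psi_N(x)\\ \psi_{N-1}(x/r_{N-1})\end{pmatrix}.
\]
The function $\psi_N$ is $D_N$ times a positive deterministic function, so it may replace $D_N$ in Theorem \ref{thm:GMC}. The recurrence $P_{N+1}=(t-a_{N+1})P_N-b_N^2P_{N-1}$ and the definition of $W_N$ become
\begin{equation}\label{eq:rec}
v_{N+1}(r_Nx)=G_N(x)v_N(x),\qquad\Psi_N(x)=Q(B_Nv_N(x)),
\end{equation}
where $Q(v)=v_{(1)}^2-v_{(2)}^2$ for $v=(v_{(1)},v_{(2)})\in\R^2$, and
\[
G_N(x)=\begin{pmatrix}\frac{2\sqrt Nx-a_{N+1}}{\sqrt{N+1}}&\frac{-b_N^2}{\sqrt{N(N+1)}}\\1&0\end{pmatrix}\to G(x)=\begin{pmatrix}2x&-1\\1&0\end{pmatrix},\qquad B_N=\diag\Big(1,\frac{c_N}{\sqrt N}\Big)\to I.
\]
In both limits, the supremum over $|x|\le1$ of the error tends to zero in every $L^r$, $r<\infty$. The triple $(G_N,B_N,B_{N+1})$ is independent of $v_N$.

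Fix $p>0$. Let $\cH$ be the space of continuous $F:U\times\R^2\to\C$ such that $F(x,sv)=|s|^pF(x,v)$ for all $s\in\R$. The next lemma lets us replace the random matrices in \eqref{eq:rec} by their limits.

\begin{lem}\label{lem:perturb}
Let $F\in\cH$, let $K\subset U$ be compact, and let $s_N\to1$ be real numbers. Let $L_N(x)$ be random real $2\times2$ matrices independent of $v_N$. Suppose that $\sup_K\|L_N-L\|\to0$ in every $L^r$, $r<\infty$, where $L$ is deterministic and continuous. Then, uniformly for $x\in K$,
\[
\E\big|F(s_Nx,L_N(x)v_N(x))-F(x,L(x)v_N(x))\big|=o(1)\,\E|v_N(x)|^p.
\]
\end{lem}

\begin{proof}
By homogeneity and independence, the left side is at most $\E|v_N(x)|^p$ times
\[
\E\sup_{y\in K,\,|v|=1}\big|F(s_Ny,L_N(y)v)-F(y,L(y)v)\big|.
\]
The supremum tends to zero in probability by continuity. It is bounded by $C(1+\sup_K\|L_N\|^p)$, so it is uniformly integrable.
\end{proof}

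For $x=\cos\theta$ with $0<\theta<\pi$, introduce coordinates $(R,\omega)$ on $\R^2$ by
\[
v=\big(R\cos(\omega+\theta/2),\,R\cos(\omega-\theta/2)\big).
\]
The vector $(R\cos\omega,R\sin\omega)$ is an invertible linear function of $v$ that depends continuously on $x$. In particular $R$ and $|v|$ are comparable, locally uniformly in $x$. The addition formulas give
\begin{equation}\label{eq:polar}
G(x):(R,\omega)\mapsto(R,\omega+\theta),\qquad Q(v)=-R^2\sin\theta\,\sin2\omega.
\end{equation}
The elements of $\cH$ are exactly the functions $F=R^pf(x,\omega)$ with $f$ continuous and $\pi$-periodic in $\omega$. We set
\[
\hat F(x,k)=\frac1\pi\int_0^\pi f(x,\omega)e^{-2ik\omega}d\omega,\qquad k\in\Z.
\]

From now on, a sequence of functions is called \emph{locally bounded} if on each compact subset of $U$ it is bounded uniformly for all large indices.

\begin{prop}\label{prop:average}
Fix $\beta\in\{2,4\}$, $p>0$, $\gamma\in(0,\sqrt2)$, $\kappa\in\R$ and a continuous function $w$ on $U$. Assume that $N^{-\kappa}\E|v_N|^p$ is locally bounded. Suppose that the statement
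\begin{equation}\label{eq:good}
N^{-\kappa}F(x,v_N(x))\to\hat F(x,0)\,w(x)\,\mu_\gamma\quad\text{in every $\beta$-coupling}
\end{equation}
holds for one function $F_0\in\cH$ with $\hat F_0(x,k)\ne0$ for all $x\in U$ and $k\in\Z$. Then it holds for every $F\in\cH$.
\end{prop}

The proof is given in Section \ref{sec:average}. To check the hypothesis on $F_0$ we use Cauchy's beta integral \cite[(5.12.5)]{DLMF}: for $s>0$ and $m\in\Z$,
\begin{equation}\label{eq:beta}
\int_{-\pi/2}^{\pi/2}(\cos u)^se^{-imu}du=\frac{\pi\,\Gamma(s+1)}{2^s\,\Gamma(1+\frac{s+m}2)\,\Gamma(1+\frac{s-m}2)}.
\end{equation}
This vanishes only when $|m|-s$ is a positive even integer.

\section{Proof of Theorem \ref{thm:GMC}}\label{sec:GMC}

Throughout this section,
\[
0<\alpha<1/\sqrt2,\qquad p=2\alpha,\qquad\kappa=(p^2-p)/4.
\]
We treat the GOE with exponent $\alpha$ and the GSE with exponent $p$. In both cases the claimed limit is $\mu_{p/\sqrt2}$. We write $y^{\langle\alpha\rangle}=\sign(y)|y|^\alpha$ and $y_+=\max(y,0)$.

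\begin{lem}\label{lem:GUE}
Let $\beta=2$. There is a continuous $h>0$ on $U$ such that, in every $2$-coupling,
\[
N^{-\kappa}|\Psi_N|^\alpha\to h^2\mu_p,\qquad N^{-\kappa}\Psi_N^{\langle\alpha\rangle}\to0.
\]
Moreover, $N^{-\kappa}\E|\Psi_N|^\alpha$ is locally bounded.
\end{lem}

\begin{proof}
We first restate the known GUE results in the form \eqref{eq:good}. By (B) and Stirling's formula, $N^{-\kappa}\E|\psi_N|^p$ converges locally uniformly to a continuous function $w_0>0$. In particular $N^{-\kappa}\E|v_N|^p$ is locally bounded.

Fix a $2$-coupling. With probability tending to one, all eigenvalues lie in any given neighborhood of $[-1,1]$, and then $\tilde Y_{N,k}-Y_{N,k}$ equals a deterministic constant. This constant tends to zero, since both variables have the same limit law. Thus $\tilde Y_{N,k}\to Z_k$ in probability. By (A), for fixed $M$ and $x$,
\[
\frac{e^{pX_{N,M}(x)}}{\E e^{pX_{N,M}(x)}}\to e^{pX_M(x)-\frac{p^2}2\E X_M(x)^2}
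\]
in probability. Both sides are positive with mean one, so the convergence holds in $L^1$ by Scheff\'e's lemma. Integrate against a test function, use dominated convergence, and let $M\to\infty$ by means of (C). This gives $|\psi_N|^p/\E|\psi_N|^p\to\mu_p$, and hence
\[
N^{-\kappa}|\psi_N|^p\to w_0\mu_p.
\]

This is \eqref{eq:good} for $F_0=|v_{(1)}|^p=R^p|\cos(\omega+\theta/2)|^p$, with $w=w_0/\hat F_0(\cdot,0)>0$. Since $0<p<2$, formula \eqref{eq:beta} with $s=p$ and $m=2k$ shows that no $\hat F_0(x,k)$ vanishes. Proposition \ref{prop:average} now gives \eqref{eq:good} for $F=|Q|^\alpha$ and $F=Q^{\langle\alpha\rangle}$. By \eqref{eq:polar}, $\hat F(\cdot,0)$ is positive in the first case and zero in the second.

Finally, Lemma \ref{lem:perturb} with $L_N=B_N$ lets us replace $Q(v_N)$ by $\Psi_N$. It also gives $\E|\Psi_N|^\alpha\le(1+o(1))\E|v_N|^p$ locally uniformly, which proves the last assertion.
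\end{proof}

\begin{lem}\label{lem:GOE}
Let $\beta=1$. In every $1$-coupling,
\[
N^{-\kappa/2}|\psi_N|^\alpha\to h\mu_{p/\sqrt2},\qquad N^{-\kappa/2}\psi_N^{\langle\alpha\rangle}\to0.
\]
Moreover, $N^{-\kappa/2}\E|\psi_N|^\alpha$ is locally bounded.
\end{lem}

\begin{proof}
Take an independent copy of the entire coupling, marked by primes. By Theorem \ref{thm:identity}, we may enlarge the product space to carry, for each $N$, a copy of the $\beta=2$ model with
\[
\Psi_{N,2}=\psi_N\psi_N'.
\]
Comparing zeros by \eqref{eq:W}, the sum $S^+_{N,k}+S^-_{N,k}$ for the $\beta=2$ model equals the sum $S_{N,k}+S'_{N,k}$ for the two $\beta=1$ models. By Lemma \ref{lem:stable}, the $k$-th normalized statistic of the $\beta=2$ model therefore differs from $(Y_{N,k}+Y'_{N,k})/\sqrt2$ by a term that tends to zero in probability. So we have a $2$-coupling with Gaussian sequence $(Z+Z')/\sqrt2$.

Put $\rho_N=N^{-\kappa/2}|\psi_N|^\alpha$ and $\sigma_N=N^{-\kappa/2}\psi_N^{\langle\alpha\rangle}$. Lemma \ref{lem:GUE} says that
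\begin{equation}\label{eq:product}
\rho_N\rho_N'\to h^2\mu_p\big[(Z+Z')/\sqrt2\big],\qquad\sigma_N\sigma_N'\to0.
\end{equation}

Let $m_N=\E\rho_N$. Then $m_N^2=\E\rho_N\rho'_N$ is locally bounded and tends to $h^2$ in $L^1_{\rm loc}(U)$. Both $h|m_N-h|$ and $m_N|m_N-h|$ are at most $|m_N^2-h^2|$, so they tend to zero in $L^1_{\rm loc}(U)$. In particular $m_N\to h$ there. Now take conditional expectations in \eqref{eq:product}, given all unprimed $\beta=1$ variables and $Z$. By \eqref{eq:cond},
\[
\int\varphi\,m_N\rho_N\,dx\to\mu_{p/\sqrt2}[Z](\varphi h^2)\quad\text{in }L^1.
\]
Replacing $m_N$ by $h$ on the left costs at most $\int|\varphi|\,m_N|m_N-h|\,dx\to0$ in $L^1$. Taking $\varphi/h$ as the test function, we obtain $\rho_N\to h\mu_{p/\sqrt2}$.

For the signed power, $(\E\sigma_N)^2=\E\sigma_N\sigma_N'\to0$ in $L^1_{\rm loc}(U)$, which gives the first condition in \eqref{eq:conv}. For the second we may assume $\varphi\ge0$. Let $\epsilon_N=\sign\int\varphi\sigma_N$ and $g_N(x)=\E[\epsilon_N\sigma_N(x)]$. By the Cauchy--Schwarz inequality and independence,
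\[
\Big(\E\Big|\int\varphi\sigma_N\Big|\Big)^2=\Big(\int\varphi g_N\Big)^2\le\int\varphi\cdot\int\varphi g_N^2=\int\varphi\cdot\E\Big[\epsilon_N\epsilon_N'\int\varphi\sigma_N\sigma_N'\Big].
\]
The right side tends to zero by \eqref{eq:product}.
\end{proof}

\begin{lem}\label{lem:GSE}
Let $\beta=4$ and $\kappa'=\kappa/2-\alpha/4$. There is a continuous $\tilde h>0$ on $U$ such that $N^{-\kappa'}|\psi_N|^p\to\tilde h\mu_{p/\sqrt2}$ in every $4$-coupling.
\end{lem}

\begin{proof}
Given a $4$-coupling, Theorem \ref{thm:identity} allows us to define a GOE polynomial of size $2N$ by $P_{2N,1}(t)=2^NW_{N,4}(t/\sqrt2)$. Its normalized linear statistics are $-\sqrt{2/k}\,(S^+_{N,k}+S^-_{N,k})$, which tend to $Z_k$ in probability by Lemma \ref{lem:stable}. We thus obtain a $1$-coupling, along even sizes, with the same $Z$. Moreover,
\[
\Psi_{N,4}=\frac{\sqrt{(2N)!}}{2^NN!}\,\psi_{2N,1},\qquad\frac{\sqrt{(2N)!}}{2^NN!}\sim(\pi N)^{-1/4}.
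\]
By Lemma \ref{lem:GOE}, $N^{-\kappa'}\E|\Psi_N|^\alpha$ is locally bounded. Adding the two limits in that lemma gives, for a constant $C_0>0$,
\begin{equation}\label{eq:positive}
N^{-\kappa'}(\Psi_N)_+^\alpha\to C_0h\,\mu_{p/\sqrt2}.
\end{equation}

We next check the moment bound in Proposition \ref{prop:average}. For $x\in U$ we have $\sin2\theta\ne0$; this is why the origin was removed. By \eqref{eq:polar}, $Q(v)$ and $Q(G(x)v)$ then have no common zero except $v=0$. For $x$ in a compact set $K\subset U$ it follows that
\[
|v|^p\le C_K\big(|Q(v)|^\alpha+|Q(G(x)v)|^\alpha\big).
\]
Take $v=v_N(x)$, and apply Lemma \ref{lem:perturb} with $L_N=B_N$ and with $L_N=B_{N+1}G_N$. By \eqref{eq:rec}, uniformly on $K$,
\[
\E|v_N(x)|^p\le C_K\big(\E|\Psi_N(x)|^\alpha+\E|\Psi_{N+1}(r_Nx)|^\alpha\big)+o(1)\,\E|v_N(x)|^p.
\]
The left side is finite, so the last term can be absorbed. Hence $N^{-\kappa'}\E|v_N|^p$ is locally bounded.

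Lemma \ref{lem:perturb} now turns \eqref{eq:positive} into \eqref{eq:good}, with exponent $\kappa'$, $\gamma=p/\sqrt2$ and $w=C_0h/\hat F_0(\cdot,0)>0$, for the function
\[
F_0=Q_+^\alpha=R^p(\sin\theta)^\alpha\big(\cos(2\omega+\pi/2)\big)_+^\alpha.
\]
Since $0<\alpha<1$, formula \eqref{eq:beta} with $s=\alpha$ and $m=k$ shows that no $\hat F_0(x,k)$ vanishes. Proposition \ref{prop:average}, applied to $F=|v_{(1)}|^p$, gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:GMC}]
Choose a $1$-coupling and a $4$-coupling along all positive integers. Apply Lemma \ref{lem:normalize} to the first limit in Lemma \ref{lem:GOE} and to the limit in Lemma \ref{lem:GSE}. This gives the limit $\mu_{\sqrt2\alpha}$ for the GOE with any exponent $\alpha\in(0,1/\sqrt2)$, and the limit $\mu_{p/\sqrt2}$ for the GSE with any exponent $p\in(0,\sqrt2)$.
\end{proof}

\section{Proof of Proposition \ref{prop:average}}\label{sec:average}

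Call a continuous function $f(x,\omega)$, $\pi$-periodic in $\omega$, \emph{good} if \eqref{eq:good} holds for $F=R^pf$. Good functions form a vector space that is stable under multiplication by continuous functions of $x\in U$. We need two further closure properties.

\begin{lem}\label{lem:limit}
Let $(f_n)$ be a sequence of good functions, and let $f$ be continuous and $\pi$-periodic in $\omega$. Suppose that $\delta_n(x)=\sup_\omega|f_n(x,\omega)-f(x,\omega)|$ is locally bounded and tends to zero for almost every $x$. Then $f$ is good.
\end{lem}

\begin{proof}
Fix $\varphi\in C_c(U)$. Use the bound on $N^{-\kappa}\E|v_N|^p$ and the identity $\E\mu_\gamma(dx)=dx$. They show that replacing $f_n$ by $f$ changes each quantity in \eqref{eq:conv} by at most $C\int|\varphi|\delta_n\,dx$, uniformly in large $N$. This tends to zero by dominated convergence.
\end{proof}

\begin{lem}\label{lem:rotate}
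If $f(x,\omega)$ is good, then so is $f(x,\omega+\theta)$, where $\theta=\arccos x$.
\end{lem}

\begin{proof}
Fix a coupling, and put $F=R^pf$ and $g=\hat F(\cdot,0)w$. By Lemma \ref{lem:stable}, using the $N$-th copy at size $N+1$ gives another coupling with the same $Z$. Hence, with $v_{N+1}$ computed from the $N$-th copy,
\[
\rho_N(y):=(N+1)^{-\kappa}F(y,v_{N+1}(y))\to g\mu_\gamma.
\]
The functions $x\mapsto\rho_N(r_Nx)$ have the same limit. To see this, substitute $y=r_Nx$ in \eqref{eq:conv}, and note that $\E|\rho_N|$ is locally bounded, while $r_N^{-1}\varphi(y/r_N)\to\varphi(y)$ and $g(y/r_N)\to g(y)$ locally uniformly.

By \eqref{eq:rec} and Lemma \ref{lem:perturb} with $L_N=G_N$ and $s_N=r_N$,
\[
\E\big|\rho_N(r_Nx)-N^{-\kappa}F(x,G(x)v_N(x))\big|\to0
\]
locally uniformly. Thus $N^{-\kappa}F(x,G(x)v_N(x))\to g\mu_\gamma$. By \eqref{eq:polar} we have $F(x,G(x)v)=R^pf(x,\omega+\theta)$, and this function has the same zeroth Fourier coefficient as $F$.
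\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:average}]
Write $F_0=R^pf_0$ and fix $k\in\Z$. By Lemma \ref{lem:rotate}, each of the functions
\[
f_n(x,\omega)=\frac1n\sum_{j=0}^{n-1}e^{-2ikj\theta}f_0(x,\omega+j\theta),\qquad n\ge1,
\]
is good. For fixed $x$, this averaging is a contraction in the supremum norm, and it multiplies $e^{2il\omega}$ by $\frac1n\sum_{j<n}e^{2i(l-k)j\theta}$. If $\theta/\pi$ is irrational, the multiplier tends to $1$ for $l=k$ and to $0$ otherwise. Approximating $f_0(x,\cdot)$ uniformly by trigonometric polynomials, we get
\[
f_n(x,\omega)\to\hat F_0(x,k)e^{2ik\omega}\quad\text{uniformly in }\omega,
\]
for all but countably many $x$. By Lemma \ref{lem:limit} the right side is good. Since $\hat F_0(\cdot,k)$ is continuous and has no zeros, $e^{2ik\omega}$ is good.

Now let $F=R^pf\in\cH$ be arbitrary. The Fej\'er means of $f$ in the variable $\omega$ are finite combinations of the functions $e^{2ik\omega}$ with coefficients continuous in $x$, so they are good. They converge to $f$ locally uniformly, and Lemma \ref{lem:limit} shows that $f$ is good.
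\end{proof}

\end{document}
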